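# A short proof of the LeFloch–Ma theorem on f(R) gravity and its Einstein limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** LeFloch and Ma proved that f(R) gravity coupled to a scalar field has maximal globally hyperbolic developments, and that these approach Einstein developments as κ = f″(0) → 0, with estimates uniform in κ. We give a short proof, in their norms. The analysis consists of one product lemma and the energy inequality. It uses no weighted bootstrap, representation formula or iteration scheme. The proof also covers non-quadratic f, needs one derivative less, and gives the rate κ in lower norms.

## 1. Results

### 1.1. The Cauchy problem

Hats refer to the physical metric ĝ. Put $\mathsf T[\phi]=d\phi\otimes d\phi-\frac12|d\phi|_{\hat g}^2\,\hat g$, which depends only on the conformal class of ĝ. The field equations with Jordan coupling are

$$f'(\hat R)\hat G+\tfrac12\big(\hat Rf'(\hat R)-f(\hat R)\big)\hat g+(\hat g\,\hat\Box-\hat\nabla d)f'(\hat R)=8\pi\mathsf T[\phi].\tag{1}$$

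The function f is smooth, with

$$f(0)=0,\qquad f'(r)=1+\kappa r+\kappa^2r^2b_\kappa(r),\qquad\kappa>0.\tag{2}$$

When κ varies in (0,1], we assume that $b_\kappa$ is bounded in each $C^k([-r_0,r_0])$ uniformly in κ, for some fixed $r_0>0$.

Let $\mathcal J$ be the largest open interval about 0 on which f′ > 0 and f″ > 0. As in [LM], where log f′ is inverted, scalar curvatures always take values in $\mathcal J$.

An *initial data set* on a 3-manifold Σ prescribes the induced metric $\hat\gamma$, the second fundamental form $\hat K$, and the values and normal derivatives of $\hat R$ and φ. It must satisfy the *constraints*, which are the normal components of (1). A *development* is a solution that induces these data on a Cauchy surface.

**Theorem A.** *Every smooth initial data set has a maximal globally hyperbolic development, unique up to isometry.*

### 1.2. The Einstein limit

Define $r(\rho)\in\mathcal J$ and $U(\rho)$ by

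$$f'(r(\rho))=e^{2\rho},\qquad U=\tfrac12e^{-4\rho}\big(rf'(r)-f(r)\big).$$

Lemma 1 shows that, with $g=e^{2\rho}\hat g$, equation (1) is equivalent to

$$\begin{aligned}G&=S:=6\mathsf T[\rho]+8\pi e^{-2\rho}\mathsf T[\phi]-Ug,\\ \Box\phi&=2\langle d\rho,d\phi\rangle,\\ 6\Box\rho&=U'-8\pi e^{-2\rho}|d\phi|^2.\end{aligned}\tag{3}$$

In coordinates write g = η + h, with η the Minkowski metric. Put $L=g^{\alpha\beta}\partial_\alpha\partial_\beta$ and $\Gamma_\beta=g^{\lambda\mu}(\partial_\lambda g_{\mu\beta}-\frac12\partial_\beta g_{\lambda\mu})$. Then

$$2\,\mathrm{Ric}_{\alpha\beta}=-Lh_{\alpha\beta}+\partial_\alpha\Gamma_\beta+\partial_\beta\Gamma_\alpha+Q_{\alpha\beta},\qquad\Box=L-\Gamma^\lambda\partial_\lambda,\tag{4}$$

where Q is quadratic in ∂h with coefficients smooth in h. Dropping Γ gives the *reduced system* for u = (h, φ, ρ):

$$\begin{aligned}Lh&=Q-12\,d\rho\otimes d\rho-16\pi e^{-2\rho}d\phi\otimes d\phi-2Ug,\\ L\phi&=2\langle d\rho,d\phi\rangle,\\ 6L\rho&=U'-8\pi e^{-2\rho}|d\phi|^2.\end{aligned}\tag{5}$$

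The *reduced Einstein system* consists of the first two equations with ρ = 0.

**Norms.** We write ∂ for the spacetime gradient and ∇ for the spatial gradient. Let $Z^I$ denote a word in the fields $\partial_\alpha$ and $\Omega_{ij}=x^i\partial_j-x^j\partial_i$. At a fixed time, set

$$\|v\|_k=\sum_{|I|\le k}\|Z^Iv\|_{L^2(\mathbb R^3)},\qquad|v|_*=\sup_x\,(1+|x|)|v|.$$

Let $\|v\|_{k,j}$ be the same sum restricted to words with at most j letters $\partial_t$. Thus $\|\partial v(0)\|_{k,0}$ involves only Cauchy data. Higher time derivatives at t = 0 are computed from the equations.

A function measured by $\|\partial v\|_{k,j}$ is understood to satisfy $\Omega^Iv\in L^6$ for |I| ≤ k. This fixes additive constants and allows 1/|x| tails. It holds in the spaces of [LM]. Define

$$\begin{aligned}E(t)&=\|\partial u\|_N+\kappa^{-1/2}\|\rho\|_N+\kappa^{-1}\|\rho\|_{N-1},\\ P_j&=\Big[\|\partial h\|_{N,j}+\kappa^{-\frac{N-1}4}\|\partial\phi\|_{N,j}+\kappa^{-\frac{N-j}2}\big(\|\partial\rho\|_{N,j}+\kappa^{-1/2}\|\rho\|_{N,j}\big)\Big]_{t=0}.\end{aligned}$$

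**Theorem B.** *Let N ≥ 3. There are ε₀, c, C > 0, depending only on N, r₀ and the bounds on $b_\kappa$, such that the following holds for 0 < κ ≤ 1, 0 < ε ≤ ε₀ and T = c/ε.*

**(a) Data.** *If P₀ ≤ ε₀, then E(0) ≤ CP₀.*

**(b) Uniform existence.** *If E(0) ≤ ε, then (5) has a unique C² solution on [−T,T] × ℝ³, and*

$$E(t)\le C\varepsilon,\qquad|h(t)-h(0)|_*\le C\varepsilon|t|.$$

*Both ∂u and ρ are continuous in t for $\|\cdot\|_N$. If the data satisfy the constraints and Γ = 0, then $(e^{-2\rho}g,\phi)$ is a development on the open slab. For smooth data it is smooth, and so embeds in the maximal development.*

**(c) Comparison.** *Let u be as in (b). If $\|\partial\bar w(0)\|_{N,0}\le\varepsilon$, the solution $\bar w=(\bar h,\bar\phi)$ of the reduced Einstein system exists on the same slab. It is an Einstein development if its data satisfy the constraints and Γ = 0.*

*Put $v=(h,\phi)-\bar w$ and let 2 ≤ k ≤ N−1. Set θ = 1/2 if k = N−1, and θ = 1 otherwise. Then, with $D(t)=\|\partial v(0)\|_{k,0}+(1+|t|)\varepsilon^2\kappa^\theta$,*

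$$\|\partial v(t)\|_k\le CD(t),\qquad|v(t)-v(0)|_*\le C|t|D(t),$$

$$\|\hat g-g\|_{k+1}+\big\|r(\rho)-8\pi|d\phi|^2\big\|_{k-1}\le C\varepsilon\kappa^\theta.$$

In particular, if the data converge to Einstein data as κ → 0, then the physical metric and the matter field converge to the Einstein development, uniformly for |t| ≤ T.

### 1.3. Previous work and what is new

The theorem is due to LeFloch and Ma [LM, Theorem 1.1]. Its quantitative form is their Theorems 6.3 and 9.2, proved for f(r) = r + κr²/2. Section 5 derives their estimates from Theorem B. I know of no shorter earlier proof.

The same authors recently proved a global-in-time limit theorem [LM2] by the Euclidean–hyperboloidal method. It assumes weighted, asymptotically Schwarzschild, well-prepared data and N ≥ 19. We prove no global-in-time result. As in [LM], solutions of the constraints are taken as given.

Several ingredients are known:

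- The conformal equivalence of (1) and (3) is classical [W, MS], and [LM] use it in wave gauge.
- Bounding time derivatives in a singular limit is the method of Browning and Kreiss [BK]. It is also used in [LM].
- Solving a heavy field's equation for its mass term is standard in effective field theory. Reall and Warnick [RW] use it rigorously in flat space.

What is new is the proof, which makes four simplifications.

1. **No decay weight enters the bootstrap.** Since h ∉ L², [LM] propagate $|h|_*$ by Kirchhoff's formula and develop a long weighted calculus in their Section 7. Hölder's inequality L⁶·L³ ⊂ L² replaces this (Lemma 3). The bound on $|h|_*$ follows afterwards by integrating in time.
2. **The energy includes $\kappa^{-1}\|\rho\|_{N-1}$.** The equation bounds this term directly. It handles general f and makes (5) a small perturbation of Einstein's system, so no refined energy estimate is needed.
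3. **Cut-off solutions agree on cones.** Hence we need no linear existence theory in special spaces and no contraction argument.
4. **The relation $\hat R=r(\rho)$ is recovered pointwise,** before any gauge is chosen. Only the usual wave condition has to be propagated.

Compared with [LM], we also obtain general f, one derivative less on the data, and the time c/ε instead of $c\varepsilon^{-1/3}$. One order below their comparison norm, the rate improves from $\kappa^{1/2}$ to κ.

### 1.4. Quoted results

Besides Sobolev's inequalities, Friedrichs' mollifier lemma and standard curvature formulas, we use two classical theorems. Neither says anything about uniformity in κ.

**(LT) Local theory** ([K]; [M, Theorems 2.1–2.2], applied to (u,∂u); [H, §6.4]). Consider $g^{\alpha\beta}(u)\partial_\alpha\partial_\beta u=F(u,\partial u)$ with F(0,0) = 0. Assume the coefficients are smooth, and g is close to η, for u in an open set $\mathcal O\ni0$.

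Compactly supported data in $H^{n+1}\times H^n$, n ≥ 3, with u(0) valued in $\mathcal O$, have a local solution in $\bigcap_{j\le n+1}C^j_tH^{n+1-j}$. It continues as long as u stays in a compact subset of $\mathcal O$ and ∂u, ∂²u stay bounded. Two C² solutions with the same data on |x−x₀| < ℓ agree on the cone |x−x₀| < ℓ−2|t|.

**(CBG) Gluing** ([CBG]; see [S] for a detailed proof). Suppose a covariant system for a Lorentzian metric and scalar fields has these two properties:

- every smooth data set has a development;
- any two developments of the same data agree near Σ, up to an isometry that fixes Σ and preserves the fields.

Then every smooth data set has a development, unique up to isometry, into which all others embed.

The cited papers are written for vacuum, but their gluing argument uses the equations only through these two properties. We verify both below. [LM, §5.5] also rely on this classical theory.

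## 2. Geometry

**Lemma 1.** *The formulas $\rho=\frac12\log f'(\hat R)$ and $g=e^{2\rho}\hat g$ give a bijection between solutions of (1) and solutions of (3).*

*Proof.* First let ρ be arbitrary, and put $g=e^{2\rho}\hat g$. The conformal change formulas are

$$G=\hat G-2\hat\nabla d\rho+2\,d\rho\otimes d\rho+(2\hat\Box\rho+|d\rho|^2_{\hat g})\hat g,\qquad e^{-2\rho}\hat R=R+6\Box\rho-6|d\rho|^2.$$

The first gives, with r = r(ρ),

$$f'(r)\hat G+\tfrac12\big(rf'(r)-f(r)\big)\hat g+(\hat g\,\hat\Box-\hat\nabla d)f'(r)-8\pi\mathsf T[\phi]=e^{2\rho}(G-S).\tag{6}$$

Differentiating the definition of U gives

$$U'+4U=e^{-2\rho}r.\tag{7}$$

If G = S, then $R=6|d\rho|^2+8\pi e^{-2\rho}|d\phi|^2+4U$, and therefore

$$e^{-2\rho}(\hat R-r)=6\Box\rho-U'+8\pi e^{-2\rho}|d\phi|^2.$$

So the first and third equations of (3) hold exactly when $\hat R=r(\rho)$ and (1) holds.

These two equations imply the second. Indeed, $\operatorname{div}\mathsf T[\phi]=(\Box\phi)d\phi$ gives

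$$\operatorname{div}S=\big(6\Box\rho-U'+8\pi e^{-2\rho}|d\phi|^2\big)d\rho+8\pi e^{-2\rho}\big(\Box\phi-2\langle d\rho,d\phi\rangle\big)d\phi.\tag{8}$$

Since div G = 0, the second equation holds where dφ ≠ 0. It is trivial in the interior of {dφ = 0}, so it holds everywhere by continuity. ∎

The next lemma is Choquet-Bruhat's argument [CB].

**Lemma 2.** *Let u solve (5) on a truncated cone as in (LT), with the regularity given there. If Γ = 0 and $(G-S)^0{}_\beta=0$ at t = 0, then Γ ≡ 0 and u solves (3).*

*Proof.* By (4) and (5),

$$2(G-S)_{\alpha\beta}=\partial_\alpha\Gamma_\beta+\partial_\beta\Gamma_\alpha-g_{\alpha\beta}g^{\lambda\mu}\partial_\lambda\Gamma_\mu.$$

At t = 0 we have ∇Γ = 0, so contraction with $g^{0\alpha}$ gives $g^{00}\partial_t\Gamma_\beta=0$.

By (4), (5) and (8), div S is linear in Γ. Taking the divergence of the display therefore gives |LΓ| ≤ C(|Γ| + |∂Γ|) locally. This is legitimate because g ∈ C² and $\partial^3g\in L^2_{\rm loc}$. The energy inequality on cones gives Γ ≡ 0. ∎

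**Proof of Theorem A.** Let $\hat\nu$ be the future unit normal, with $\hat K=\frac12\mathcal L_{\hat\nu}\hat g$ on Σ. The data transform by

$$\rho=\tfrac12\log f'(\hat R),\quad\hat\nu\rho=\frac{f''(\hat R)}{2f'(\hat R)}\hat\nu\hat R,\quad\nu=e^{-\rho}\hat\nu,\quad\gamma=e^{2\rho}\hat\gamma,\quad K=e^\rho\big(\hat K+(\hat\nu\rho)\hat\gamma\big).$$

This map is invertible because f″ > 0. By (6), it turns the constraints into (G−S)(ν,·) = 0. Conformal metrics have the same Cauchy surfaces, and a map between solutions preserves ĝ exactly when it preserves (g,ρ). By Lemma 1, it suffices to check the hypotheses of (CBG) for (3).

Near a point of Σ choose coordinates in which γ is close to the Euclidean metric. At t = 0 put

$$g_{00}=-1,\qquad g_{0i}=0,\qquad g_{ij}=\gamma_{ij},\qquad\partial_tg_{ij}=2K_{ij}.$$

The equations $\Gamma_\beta=0$ then determine $\partial_tg_{0\beta}$. Cut off the data for u outside a small ball. Now (LT) and Lemma 2 give a smooth solution of (3) near the point.

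Conversely, in any solution with these data, solve $\Box x^\alpha=0$ locally, with x⁰ = 0, the given $x^i$, and $\nu x^\alpha=\delta^\alpha_0$ on Σ. In these coordinates the solution satisfies (5) with the data above. By (LT), it is locally unique up to isometry.

An isometry fixing Σ and ν preserves Gaussian normal coordinates. In those coordinates, all local solutions therefore agree near Σ on their overlaps. This gives the uniqueness property. It also patches the local solutions to one near {0} × Σ in ℝ × Σ. The domain of dependence of Σ in that solution is a development. ∎

## 3. Two analytic lemmas

From now on, constants in ≲ depend only on the quantities named in Theorem B. We fix a small δ > 0 with the same dependence.

Each commutator $[Z,\partial_\alpha]$ is zero or a spatial derivative up to sign, and $\partial_t$ commutes with every Z. Hence derivatives can be moved through words. For example, $\|\partial v\|_k\simeq\sum_{|I|\le k}\|\partial Z^Iv\|_{L^2}$.

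**Lemma 3 (products).** *Let n ≥ 2 and 0 ≤ k ≤ n. Put $[a]_n=\min(\|a\|_n,\|\partial a\|_n)$.*

1. *We have $\|av\|_k\lesssim[a]_n\|v\|_k$.*
2. *If $[a]_n\le1$, then $\|A(a)v\|_k\le C_A\|v\|_k$. Here a may be vector-valued, and $C_A$ depends only on n and the $C^k$ norm of A on the range of a.*

*Both statements remain true if every norm is replaced by its version $\|\cdot\|_{\cdot,j}$.*

*Proof.* We use the Sobolev inequalities

$$\|a\|_{L^6}\lesssim\|\nabla a\|_{L^2},\qquad\|a\|_{L^\infty}\lesssim\|\nabla a\|_{H^1},\qquad\|v\|_{L^3}\lesssim\|v\|_{H^1}.$$

We claim that $\|Z^Ia\,Z^Jv\|_{L^2}\lesssim[a]_n\|v\|_k$ whenever |I| + |J| ≤ k.

If |I| = 0, use $L^\infty\cdot L^2$. If |I| ≥ 1, then |J| ≤ k−1, and we use $L^6\cdot L^3$. This works unless $[a]_n=\|a\|_n$ and |I| = n. In that case |J| = 0 and k ≥ 2, and we use $L^2\cdot L^\infty$.

The claim gives statement 1, and also $\|(Za)v\|_{k-1}\lesssim[a]_n\|v\|_k$. Statement 2 follows by induction on k from

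$$Z(A(a)v)=A(a)Zv+A'(a)(Za)v.$$

The Sobolev inequalities add only spatial derivatives, so the proof never increases the number of letters $\partial_t$. This gives the last assertion. ∎

**Lemma 4 (linear estimates).** *Let h and v have, locally, the regularity in (LT) with n = N.*

*(i) Suppose $\|\partial h\|_N\le\delta$ and (L−m²)v = F, where m ≥ 0 is constant. Let k ≤ N, and suppose $\|(\partial v,mv)\|_k$ is bounded on [0,t]. Then, uniformly in m,*

$$\|(\partial v,mv)(t)\|_k\lesssim\|(\partial v,mv)(0)\|_k+\int_0^t\big(\|F\|_k+\|\partial h\|_N\|\partial v\|_k\big)\,d\tau.\tag{9}$$

*(ii) At any time at which $\|\partial h\|_{N,j}\le\delta$, and for 1 ≤ k ≤ N,*

$$\|\partial v\|_{k,j+1}\lesssim\|\partial v\|_{k,j}+\|Lv\|_{k-1,j}.\tag{10}$$

*Proof.* (i) Since |h| ≲ δ, the density

$$e=-g^{00}(\partial_tv)^2+g^{ij}\partial_iv\,\partial_jv+m^2v^2$$

is comparable to |∂v|² + m²v². It satisfies

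$$\partial_te-\partial_i\big(2g^{i\beta}\partial_\beta v\,\partial_tv\big)=-2F\,\partial_tv+O(|\partial h||\partial v|^2).\tag{11}$$

As g is Lipschitz, Friedrichs' lemma extends (11) to the case $v,\partial v\in C_tL^2_{\rm loc}$ and $F\in L^2_{\rm loc}$. Integrating gives (9) for k = 0.

Each Z commutes with m² and with $\eta^{\alpha\beta}\partial_\alpha\partial_\beta$. Hence [Z,L] is a sum of operators A(h) a ∂², with A smooth and a a component of h or Zh. Lemma 3 with n = N−1 gives

$$\|[Z,L]y\|_l\lesssim\|\partial h\|_N\|\partial y\|_{l+1}\qquad(l\le N-1).$$

Now $[Z^I,L]$ is a sum of operators $Z^{I'}[Z,L]Z^{I''}$ with |I′| + |I″| = |I|−1. So for |I| ≤ k,

$$\|[Z^I,L]v\|_0\lesssim\|\partial h\|_N\|\partial v\|_k.$$

Apply the case k = 0 to each $Z^Iv$.

(ii) Moving one letter $\partial_t$ to the right of each word gives

$$\|\partial v\|_{k,j+1}\lesssim\|\partial v\|_{k,j}+\|\partial_t^2v\|_{k-1,j}.$$

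Now apply Lemma 3 to

$$\partial_t^2v=(g^{00})^{-1}\big(Lv-2g^{0i}\partial_i\partial_tv-g^{il}\partial_i\partial_lv\big).\qquad∎$$

We also use Klainerman's inequality

$$|v|_*\lesssim\|v\|_{2,0}.\tag{12}$$

For |x| ≤ 1 this is Sobolev's inequality. For |x| = ℓ ≥ 1, apply $H^2\subset L^\infty$ on [ℓ,ℓ+1] × S². There the rotations control the angular derivatives, and dx ≥ ℓ² d|x| dω.

## 4. Proof of Theorem B

We treat t ≥ 0. Negative times are handled in the same way.

### Step 1. The potential

Put s = ρ/κ. Let B denote any function that is bounded in each $C^k$ on a fixed interval about 0, uniformly in κ. By (2), the equation $f'(r)=e^{2\kappa s}$ reads

$$r+\kappa r^2b_\kappa(r)=2s+\kappa s^2B(s).$$

The left side has derivative at least 1/2 on a fixed interval, so the inverse function theorem gives r = sB(s). Substituting back gives r = 2s + κs²B(s). Also $rf'(r)-f(r)=\int_0^ryf''(y)\,dy=\kappa r^2B(r)$. With (7), we obtain

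$$U=\kappa s^2B(s),\qquad U'=2s+\kappa s^2B(s).$$

Thus (5) has the form

$$Lh=F_h,\qquad L\phi=F_\phi,\qquad\Big(L-\frac1{3\kappa}\Big)\rho=F_\rho.\tag{13}$$

Each F is a sum of terms A(u) ∂u ∂u and A(u) κs²B(s), with A smooth and independent of κ.

The apparent singularity in the second kind of term disappears on writing

$$\kappa s^2B(s)=B(s)\,s\,\rho,\qquad Z\big(\kappa s^2B(s)\big)=\big(2B(s)+sB'(s)\big)\,s\,Z\rho.$$

If $\|s\|_{N-1}\le\delta$, Lemma 3 with n = N−1 therefore gives

$$\|\kappa s^2B(s)\|_k\lesssim\|s\|_{N-1}\|\rho\|_k\qquad(k\le N).\tag{14}$$

The same holds for the norms $\|\cdot\|_{\cdot,j}$. Since $\|s\|_{N-1}\le E$, we conclude that

$$\|(F_h,F_\phi,F_\rho)\|_N\lesssim E^2\qquad\text{whenever }E\le\delta.\tag{15}$$

### Step 2. The initial energy

Work at t = 0. Let j ≤ N−1, assume $P_j\le\delta$, and put $\lambda=\kappa^{(N-j-1)/2}\le1$. By the definition of $P_j$,

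$$\|s\|_{N,j}+\kappa^{-1/2}\|(\partial\rho,\rho)\|_{N,j}+\|\partial\phi\|_{N,j}^2\lesssim\lambda P_j.$$

In particular $\kappa^{-1/2}\|\rho\|_{N,j+1}\lesssim\lambda P_j$. By (5), Lemma 3 and (14),

$$\begin{aligned}\|Lh\|_{N-1,j}&\lesssim P_j,\\ \|L\phi\|_{N-1,j}&\lesssim\|\partial\phi\|_{N,j},\\ \|L\rho\|_{N-1,j}&\lesssim\|s\|_{N,j}+\|\partial\phi\|_{N,j}^2\lesssim\lambda P_j.\end{aligned}$$

The weight of the ρ terms in $P_{j+1}$ is 1/λ, so (10) gives $P_{j+1}\lesssim P_j$.

For small P₀, induction yields $P_j\lesssim P_0$ for all j ≤ N. Finally $E(0)\le P_N+P_{N-1}$. This proves (a).

### Step 3. Compactly supported data

Suppose the data have compact support and E(0) ≤ 2ε. For fixed κ, (LT) gives a local solution. It has compact spatial support, so E(t) is finite and continuous.

While E ≤ δ, apply (9) and (15), with m = 0 for h and φ, and m² = 1/(3κ) for ρ. This bounds the first two terms of E(t) by a constant times $E(0)+\int_0^tE^2$. The third term is read off from (13):

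$$\kappa^{-1}\|\rho\|_{N-1}=3\|L\rho-F_\rho\|_{N-1}\lesssim\|\partial\rho\|_N+E^2.$$

Hence, with C₁ ≥ 1 independent of κ and of the support,

$$E(t)\le C_1\Big(E(0)+E(t)^2+\int_0^tE^2\,d\tau\Big).$$

Choose ε₀ and c so that 4C₁ε₀ ≤ δ and 16C₁²(ε₀+c) ≤ 1. For t ≤ c/ε, the bound E ≤ 4C₁ε then improves to E ≤ 3C₁ε, so it persists by continuity.

The energy E controls the sup norms of u, s, ∂u and ∂²u. By (LT), the solution exists up to time T.

### Step 4. General data

Fix κ and data with E(0) ≤ ε. Let χ be smooth and radial, with 0 ≤ χ ≤ 1, equal to 1 on |x| ≤ 1 and to 0 on |x| ≥ 2. Put $\chi_\ell=\chi(\cdot/\ell)$ and $\psi_\ell=\chi_\ell-\chi_{\ell/2}$.

For the data multiplied by $\psi_\ell$, the norm P₀ tends to zero as ℓ → ∞. Indeed, rotations annihilate $\psi_\ell$, and its derivatives of positive order are bounded in $L^3\cap L^\infty$ uniformly for ℓ ≥ 1. So every term is bounded by the L² or L⁶ norm, on |x| ≥ ℓ/2, of a fixed function in that space. By (a), the energy E(0) of these data tends to zero too.

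The data multiplied by $\chi_\ell$ agree with the original data on |x| < ℓ, and with the data multiplied by $\psi_\ell$ on |x| > ℓ. Time derivatives at t = 0 are local expressions in the data. Hence the cut-off data have E(0) ≤ ε + o(1).

For large ℓ, Step 3 gives solutions $u_\ell$ on [0,T]. By (LT), those with index at least ℓ agree on |x| < ℓ−2T. They therefore define a solution u on the whole slab. Fatou's lemma gives E(t) ≤ 4C₁ε, as well as the L⁶ condition. Uniqueness follows from (LT). So does smoothness for smooth data, since the continuation criterion does not depend on n.

Continuity in t holds locally in space. To make it global, apply (11) to each component of $Z^Iu$, |I| ≤ N, with F now including the commutator. Multiplying by $1-\chi_\ell$ and integrating gives

$$\sup_{t\le T}\int_{|x|>2\ell}e\ \lesssim\ \int_{|x|>\ell}e(0)+\int_0^T\!\!\int_{|x|>\ell}(e+F^2)\ \longrightarrow\ 0.$$

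Next, (12) gives $|\partial_th|_*\lesssim\varepsilon$. Integrating in t gives the weighted bound.

Finally, suppose the constraints and Γ = 0 hold initially. By Lemmas 2 and 1, $(e^{-2\rho}g,\phi)$ solves (1). Causal curves satisfy |dx/dt| ≤ 2, so {t = 0} is a Cauchy surface of the slab. This proves (b).

### Step 5. Comparison

Steps 2–4, with ρ deleted and κ = 1, apply to the reduced Einstein system. After decreasing c and ε₀, they give $\bar w$ on the slab with $\|\partial\bar w\|_N\lesssim\varepsilon$. They also show that it is a development when the constraints and Γ = 0 hold initially.

Put w = (h,φ). By (5), w solves the reduced Einstein system up to an error $\mathcal R$. This error is a sum of terms

$$A(u)\,\partial u\,\partial\rho,\qquad A(u)\,\partial\phi\,\partial\phi\,\rho,\qquad A(u)\,\kappa s^2B(s).$$

By Lemma 3, (14) and E ≲ ε,

$$\|\rho\|_{k+1}\lesssim\varepsilon\kappa^\theta,\qquad\|\mathcal R\|_k\lesssim\varepsilon\|\rho\|_{k+1}\lesssim\varepsilon^2\kappa^\theta.\tag{16}$$

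Subtract the two systems and write $W=(w,\bar w)$. By the mean value formula, $Lv-\mathcal R$ is a sum of terms

$$A(W)\,v\,\partial^2\bar w,\qquad A(W)\,v\,\partial W\,\partial W,\qquad A(W)\,\partial v\,\partial W.$$

Since 2 ≤ k ≤ N−1, Lemma 3 with n = k gives, for every j,

$$\|Lv\|_{k,j}\lesssim\varepsilon\|\partial v\|_{k,j}+\varepsilon^2\kappa^\theta.$$

At t = 0, repeated use of (10) now gives

$$\|\partial v(0)\|_k\lesssim\|\partial v(0)\|_{k,0}+\varepsilon^2\kappa^\theta.$$

Then (9) with m = 0 gives

$$\|\partial v(t)\|_k\lesssim D(t)+\varepsilon\int_0^t\|\partial v\|_k\,d\tau.$$

As εt ≤ c, Gronwall's inequality yields $\|\partial v(t)\|_k\lesssim D(t)$. The weighted bound follows by applying (12) to $\partial_tv$ and integrating.

Lastly, by (5) and (7),

$$\hat g-g=(e^{-2\rho}-1)g,\qquad r(\rho)-8\pi|d\phi|^2=e^{2\rho}(6L\rho+4U).$$

By Lemma 3 and (14), the stated norms of both are $\lesssim\|\rho\|_{k+1}$. Now (16) completes the proof. ∎

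## 5. Recovering the estimates of LeFloch and Ma

The norms of [LM] are, up to equivalence,

$$\|v\|_{X^k}=\|v\|_{k,0},\quad\|v\|_{E^k}=\|v\|_k,\quad\|v\|_{E_P^{k+1}}=\|\partial v\|_k,\quad\|v\|_{E_H^{k+1}}=\|\partial v\|_k+|v|_*.$$

For d ≥ 4 and p = 2⌊d/2⌋, their hypothesis at t = 0 is

$$|h|_*+\|\partial h\|_{d,0}+\kappa^{-\frac{p-1}4}\|\partial\phi\|_{d,0}+\kappa^{-\frac{p+1}2}\|(\partial\rho,\rho)\|_{d,0}\lesssim\varepsilon.\tag{17}$$

For the Einstein data they assume $|\bar h|_*+\|\partial\bar w\|_{d,0}\lesssim\varepsilon$.

We have corrected two misprints. First, their printed norm omits the undifferentiated ρ in (17), although their data space includes it. Without that term their conclusion fails at t = 0. Second, their reduced system omits the factor $e^{-2\rho}$ in the first equation of (5). The estimates of Section 4 hold with or without this factor.

Take N = d−1. Then 3 ≤ N ≤ p, so (17) gives P₀ ≲ ε. Parts (a) and (b) give, for a time of order 1/ε,

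$$\|\partial u\|_{d-1}+\kappa^{-1/2}\|\rho\|_{d-1}\lesssim\varepsilon,\qquad|h|_*\lesssim(1+t)\varepsilon.$$

These are the uniform estimates of [LM, Theorem 6.3].

Their distance is $\mathcal D=|h-\bar h|_*+\|\partial v\|_{d-2}$. Part (c) with k = d−2 gives

$$\mathcal D(t)\lesssim(1+t)\,\mathcal D(0)+(1+t)^2\varepsilon^2\kappa^{1/2}.\tag{18}$$

The estimate of [LM, Theorem 9.2] is

$$\mathcal D(t)\le C\Big(\mathcal D(0)+\|(\partial\rho,\kappa^{-1/2}\rho)(0)\|_{d-2}^2+\kappa^{1/2}(A\varepsilon)^3\Big)$$

on an interval [0,T*] independent of κ. Their proof takes $A=\varepsilon_0\varepsilon^{-1/3}$ (see their Proposition 8.7), and its constant grows with T*. Since then $(A\varepsilon)^3=\varepsilon_0^3\varepsilon^2$, (18) implies their estimate, without the middle term.

Together with Theorem A, this proves [LM, Theorem 1.1]. Under (17) we may also take N = p, which gives the rate κ for 2 ≤ k ≤ p−2.
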